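\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\title[Zero solutions with partially bounded supports]{From exponential solutions to zero solutions with partially bounded supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cia\'s and Kalmes proved that a constant coefficient partial differential operator which is orthogonally degenerate on a subspace $Z$ has smooth zero solutions which are supported in an arbitrarily thin tube around $Z^\perp$, and which are real analytic and non-trivial on a prescribed smaller tube. We give a short, self-contained proof of this theorem, based on one power series whose coefficients are estimated by a one-line induction. The proof also gives a sharper conclusion: on the smaller tube, the solution can be made equal to any exponential $e^{i\langle x,\eta\rangle}$ in the kernel of the operator.
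\end{abstract}

\maketitle

\section{Introduction}

A smooth solution of $P(D)v=0$ which is supported close to an affine subspace can be truncated to a test function $\varphi$ for which $P(D)\varphi$ has a much smaller support than $\varphi$. Such test functions obstruct both the solvability of the transposed equation and Runge approximation in its kernel. In this way, Cia\'s and Kalmes \cite{CK} recently obtained the necessity parts of their geometric characterizations of $P$-convexity for supports and of $P$-Runge pairs, for a class of operators which includes the semi-elliptic ones. The solutions they need are supplied by their main existence result, \cite[Theorem 9]{CK}. For $P$ orthogonally degenerate on a subspace $Z$, it provides a zero solution supported in a tube around $Z^\perp$ which is real analytic and non-trivial on a smaller tube.

Constructions of this kind go back to the power series solutions of the heat equation studied by Holmgren \cite{Holmgren} and Tychonoff \cite{Tychonoff}. As reported in \cite{CK}, solutions with partially bounded support in the case that $Z$ is a hyperplane are due to Cohoon \cite{Cohoon}. For $\dim Z=1$, Kalmes \cite{Kalmes} obtained solutions which are supported in a slab and analytic in a smaller one. Following an idea which he attributes to Langenbruch \cite{Langenbruch}, he cuts off the Cauchy data of H\"ormander's half space solution \cite[Theorem 8.6.7]{Hor1} and solves the resulting Cauchy problem by a power series. The proof of the general case in \cite{CK}, the only one we know of, has three stages. A Cauchy problem is solved in anisotropic Gevrey classes by means of a multinomial formula for the Taylor coefficients. Its solution is then convolved with a kernel which is tailored to keep the result from vanishing, and the convolution is shown to be analytic by Cauchy estimates. Finally, $P$ is brought into a normal form with the help of the Nullstellensatz.

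The purpose of this note is to give a simpler proof of the full theorem. It rests on three observations. First, we may look from the outset for a solution which, up to an exponential factor, depends on only $\dim Z+1$ variables. In these variables the principal part is a pure power, by Taylor's formula. This replaces both the convolution and the normal form. Second, if the Cauchy data agree on a ball with those of the constant solution $1$, then the power series equals $1$ on the whole tube over that ball. Hence analyticity and non-vanishing need no estimates. Third, it then only remains to show that the series is smooth, and this can be read off from the recursion for its coefficients without solving it.

The tools themselves are not new. Up to the initial terms, our recursion is the one used in \cite{Kalmes,CK}. Cutting off the Cauchy data of a known solution is the idea from \cite{Langenbruch,Kalmes}; we apply it to an exponential instead of a half space solution. For the heat equation, Gevrey data which are constant on intervals are also used in control theory to join steady states, see Laroche, Martin, and Rouchon \cite{LMR}.

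The theorem is proved in Section \ref{sec:zero solutions}. The only auxiliary result is the classical existence of Gevrey cut-off functions, whose proof is recalled in the appendix. No result of the papers mentioned above is used.

\section{Construction of zero solutions with partially bounded support}\label{sec:zero solutions}

We begin by fixing notation. We write $D=-i\partial$ and $\langle x,\eta\rangle=\sum_\nu x_\nu\eta_\nu$ for $x\in\R^d$, $\eta\in\C^d$. If $P\in\C[\xi_1,\ldots,\xi_d]$ has degree $m$, then $P_m$ is its principal part and $\mathscr{E}_P(\R^d)$ is the space of smooth functions $v\colon\R^d\to\C$ with $P(D)v=0$. Open euclidean balls about the origin are written $B_l(0,r)$ in $\R^l$ and $B(0,r)$ in $\R^d$. For a test function $f\in\mathscr{D}(\R^l)$ and a \emph{real} number $k\geq 0$ we put
\[
\|f\|_k:=\max_{|\alpha|\leq k}\,\sup_{z\in\R^l}|D^\alpha f(z)|.
\]
The following well-known fact is proved in Appendix \ref{app:cut-off}.

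\begin{lemma}\label{lem:cut-off}
Let $l\geq1$, $s>1$, and $0<\delta<\epsilon$. There are $h\in\mathscr{D}(\R^l)$ and $C\geq 1$ such that $h=1$ on $B_l(0,\delta)$, $\supp h\subset\overline{B_l(0,\epsilon)}$, and $\|h\|_k\leq (Ck^s)^k$ for all real $k\geq 1$.
\end{lemma}

We first treat operators in the variables $(z,t)\in\R^l\times\R$ with principal part $D_t^m$.

\begin{theorem}\label{th:model}
Let $l,m\geq 1$, and let $Q\in\C[\zeta_1,\ldots,\zeta_l,\tau]$ have principal part $\tau^m$ and satisfy $Q(0)=0$. Given $0<\delta<\epsilon$, there is $u\in\mathscr{E}_Q(\R^{l+1})$ with
\[
u=1\text{ on }B_l(0,\delta)\times\R\qquad\text{and}\qquad\supp u\subset\overline{B_l(0,\epsilon)}\times\R.
\]
\end{theorem}

\begin{proof}
Put $\theta:=1-\frac1m$ and $s:=1+\frac1m$, so that $s\theta<1$. Since $Q-\tau^m$ has degree less than $m$, we can write
\[
Q(\zeta,\tau)=\tau^m-\sum_{j=1}^m q_j(\zeta)\tau^{m-j},\qquad \deg q_j\leq j-1\leq\theta j,\qquad q_m(0)=0.
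\]
With $h$ and $C$ from Lemma \ref{lem:cut-off}, define $f_n\in\mathscr{D}(\R^l)$ by
\begin{equation}\label{eq:recursion}
f_0:=h,\qquad f_n:=0\quad(0<n<m),\qquad f_n:=\sum_{j=1}^m q_j(D)f_{n-j}\quad(n\geq m),
\end{equation}
and set
\begin{equation}\label{eq:series}
u(z,t):=\sum_{n=0}^\infty f_n(z)\frac{(it)^n}{n!}.
\end{equation}

Let $M_j$ be the sum of the moduli of the coefficients of $q_j$, and let $M:=1+\sum_{j=1}^m M_j$. Then
\[
\|f_n\|_k\leq M^n\|h\|_{k+\theta n}\qquad\text{for all real }k\geq 0.
\]
Indeed, this is trivial for $n<m$, and for $n\geq m$ induction on $n$ gives
\[
\|f_n\|_k\leq\sum_{j=1}^m M_j\|f_{n-j}\|_{k+\theta j}\leq\sum_{j=1}^m M_jM^{n-j}\|h\|_{k+\theta n}\leq M^n\|h\|_{k+\theta n}.
\]
Now fix $k\geq 1$. For $n\geq mk$ we have $1\leq k+\theta n\leq n$. Hence Lemma \ref{lem:cut-off}, together with $n!\geq(n/e)^n$ and $s\theta<1$, yields
\[
\left(\frac{\|f_n\|_k}{n!}\right)^{1/n}\leq\frac{eM}{n}\,(Cn^s)^{\theta+k/n}\longrightarrow 0\qquad(n\to\infty).
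\]
Thus, for every $k$, the power series $\sum_n\|f_n\|_k\,t^n/n!$ has infinite radius of convergence. Consequently, \eqref{eq:series} and all its termwise derivatives converge locally uniformly. So $u$ is smooth, and by \eqref{eq:recursion}
\[
Q(D)u=\sum_{n=0}^\infty\Big(f_{n+m}-\sum_{j=1}^m q_j(D)f_{n+m-j}\Big)\frac{(it)^n}{n!}=0.
\]

Each $f_n$ is supported in $\supp h$, which gives the assertion on $\supp u$. On the open ball $B_l(0,\delta)$ we have $h=1$, and therefore $f_m=q_m(D)h=q_m(0)=0$. Thus $f_1,\ldots,f_m$ vanish on this ball, and by \eqref{eq:recursion} so do all subsequent $f_n$. Hence $u=1$ on $B_l(0,\delta)\times\R$.
\end{proof}

The general case concerns the following polynomials, introduced in \cite[Definition 6]{CK}.

\begin{definition}\label{def:degenerate}
Let $P\in\C[\xi_1,\ldots,\xi_d]$ have degree $m\geq 1$, and let $Z$ be a proper linear subspace of $\R^d$. One calls $P$ \emph{degenerate on $Z$} if some $w\in\R^d\setminus Z$ satisfies
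\[
P_m(w)\neq 0\qquad\text{and}\qquad \partial_w^kP_m=0\text{ on }Z\quad(0\leq k\leq m-1),
\]
where $\partial_w$ is the derivative in the direction $w$. If $w$ can be taken in $Z^\perp$, then $P$ is called \emph{orthogonally degenerate on $Z$}.
\end{definition}

We now come to the main theorem. Assertions (i) and (ii) are those of \cite[Theorem 9]{CK}, and the last sentence is the refinement mentioned in the abstract.

\begin{theorem}\label{th:main}
Suppose that $P\in\C[\xi_1,\ldots,\xi_d]$ is degenerate, for instance orthogonally degenerate, on a subspace $Z\neq\{0\}$ of $\R^d$, and let $0<\delta<\epsilon$. Then some $v\in\mathscr{E}_P(\R^d)$ has the following properties:
\begin{enumerate}[{\upshape(i)}]
\item $Z^\perp+\overline{B(0,\delta)}\subset\supp v\subset Z^\perp+\overline{B(0,\epsilon)}$,
\item $v$ is real analytic on $Z^\perp+B(0,\delta)$.
\end{enumerate}
More precisely, for any $\eta\in\C^d$ with $P(\eta)=0$, one can choose $v$ so that $v(x)=e^{i\langle x,\eta\rangle}$ on $Z^\perp+B(0,\delta)$.
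\end{theorem}

\begin{proof}
Being non-constant, $P$ has zeros in $\C^d$; let $\eta$ be any of them. Take $w$ as in Definition \ref{def:degenerate}, put $l:=\dim Z$, and let $E$ be a $d\times l$ matrix whose columns form an orthonormal basis of $Z$. By Taylor's formula,
\begin{equation}\label{eq:Taylor}
P_m(E\zeta+\tau w)=\sum_{k=0}^m(\partial_w^kP_m)(E\zeta)\frac{\tau^k}{k!}=P_m(w)\tau^m,\qquad(\zeta,\tau)\in\R^l\times\R.
\end{equation}
Since $P(\eta+\xi)-P_m(\xi)$ has degree less than $m$ in $\xi$, the polynomial
\[
Q(\zeta,\tau):=P(\eta+E\zeta+\tau w)/P_m(w)
\]
has principal part $\tau^m$, and $Q(0)=0$. With $u$ from Theorem \ref{th:model}, we set
\[
v(x):=e^{i\langle x,\eta\rangle}\,u\big(E^Tx,\langle x,w\rangle\big).
\]
By the chain rule, applying $D_{x_\nu}$ to a function of this form amounts to applying the $\nu$-th component of $\eta+ED_z+wD_t$ to $u$. Therefore
\[
P(D)v(x)=P_m(w)\,e^{i\langle x,\eta\rangle}\,(Q(D)u)\big(E^Tx,\langle x,w\rangle\big)=0.
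\]
As $|E^Tx|$ is the distance from $x$ to $Z^\perp$, the function $v$ vanishes outside the closed set $Z^\perp+\overline{B(0,\epsilon)}$ and equals $e^{i\langle x,\eta\rangle}$ on $Z^\perp+B(0,\delta)$. The exponential is real analytic and has no zeros, so (i) and (ii) follow.
\end{proof}

We end with an example and a comparison with the other statements in \cite[Section 2]{CK}.

\begin{example}
For the heat operator $\partial_1-\partial_2^2-\cdots-\partial_d^2$, $d\geq2$, take $Z=\R e_1$, $E=e_1$, $w=e_d$, and $\eta=0$. Then $Q(\zeta,\tau)=\tau^2+i\zeta$, and the construction returns the classical series of Holmgren and Tychonoff,
\[
v(x)=\sum_{n=0}^\infty h^{(n)}(x_1)\frac{x_d^{2n}}{(2n)!}.
\]
It equals $1$ for $|x_1|<\delta$ and $0$ for $|x_1|>\epsilon$.
\end{example}

\begin{remark}
(i) Theorem \ref{th:main} contains \cite[Theorem 5]{CK}, which is the case $Z=\R^l\times\{0\}^{d-l}$, $w=e_d$. We neither need nor reprove the Gevrey regularity of solutions of the Cauchy problem established in \cite[Theorem 2]{CK}.

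(ii) Although the proof does not use $w\in Z^\perp$, this does not enlarge the class of operators. Identity \eqref{eq:Taylor} is unaffected if an element of $Z$ is added to $w$, so a polynomial which is degenerate on $Z$ is automatically orthogonally degenerate on $Z$.
\end{remark}

\appendix
\section{Gevrey cut-off functions}\label{app:cut-off}

To keep the note self-contained, we recall the standard construction by repeated mollification; see \cite[Sections 1.3 and 1.4]{Hor1}.

\begin{proof}[Proof of Lemma \ref{lem:cut-off}]
Fix a non-negative $\phi\in\mathscr{D}(B_l(0,1))$ with integral $1$. Since $s>1$, there is $\rho>0$ such that the numbers $r_j:=\rho j^{-s}$, $j\geq 1$, have sum $(\epsilon-\delta)/2$. The functions $\phi_j(z):=r_j^{-l}\phi(z/r_j)$ have integral $1$ and are supported in $B_l(0,r_j)$, and there is $C\geq 1$ with $\|D_\nu\phi_j\|_{L^1}\leq Cj^s$ for all $j\geq1$ and $1\leq\nu\leq l$. Let $\chi$ be the indicator function of $B_l(0,(\epsilon+\delta)/2)$ and put
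\[
h_N:=\chi*\phi_1*\cdots*\phi_N,\qquad N\geq 1.
\]
Then $h_N$ is smooth, equals $1$ on $B_l(0,\delta)$, and is supported in $\overline{B_l(0,\epsilon)}$. If $1\leq k\leq N$ and $|\alpha|\leq k$, we compute $D^\alpha h_N$ by placing one derivative on each of the first $|\alpha|$ factors $\phi_j$, and obtain
\[
\sup|D^\alpha h_N|\leq\prod_{j=1}^{|\alpha|}(Cj^s)\leq(Ck^s)^k.
\]
By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(h_N)$ converges uniformly together with all derivatives. Its limit $h$ has the required properties.
\end{proof}

\end{document}
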